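\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ID}{\dot\Delta}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{On Improvement Cycles and Gradient like Properties of
Population Games and Learning Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a smooth map from the unit simplex of $\RR^n$ into its interior.
We study all the equations $\dot x=xL(x)$ in which $L(x)$ is an irreducible
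rate matrix with invariant probability $\pi(x)$. Bena\"im showed that they are
gradient like when $x/\pi(x)$ satisfies an integrability condition. We replace
this condition by the absence of improvement cycles. When equilibria are non
degenerate, the new condition is necessary and sufficient: for every $\pi$ if
the rates are positive, and for $\pi$ outside a nowhere dense set if they are
only irreducible. It gives hyperbolic equilibria and smooth Lyapunov functions
with an angle condition, without reversibility. Near a generic potential game,
one Lyapunov function serves for all rates. We also characterize the
structural stability of these families, and answer Bena\"im's question on
Gibbs systems in the negative for every $n\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\ge2$ and put $S=\{1,\dots,n\}$. Write $\Delta$ for the simplex of
probabilities on $S$, $\ID$ for its relative interior, and
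$T=\{u\in\RR^n:\sum_iu_i=0\}$ for its tangent space. A {\em rate matrix} has
nonnegative off-diagonal entries and zero row sums. We call it {\em positive}
if all its off-diagonal entries are positive.

Let $\pi:\Delta\to\ID$ be smooth, which in this paper means $C^\infty$. We
denote by $\chi_\pi$ the set of vector fields
\[
F(x)=xL(x),\qquad x\in\Delta,
\]
where $L$ is smooth and each $L(x)$ is an irreducible rate matrix with
$\pi(x)L(x)=0$. Positive rate matrices give the subset $\chi_\pi^+$, and
reversible ones give the subset $\chi_{\pi,rev}$. All three sets are convex and
contain $F_\pi(x)=-x+\pi(x)$. These fields are the mean field limits of
population games and reinforced processes. They all have the same equilibria,
namely the set $E$ of fixed points of $\pi$. We call $\pi$ {\em non degenerate}
if $I-D\pi(p)$ is invertible on $T$ for every $p\in E$.

Put $f_i(x)=x_i/\pi_i(x)$. Extending an idea of Dupuis and Fischer \cite{DF},
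Bena\"im \cite{B} introduced the following {\em quasigradient} condition.
\begin{description}
\item[(Q)] There are a $C^1$ function $s$ with $s'>0$, a continuous function
$\alpha>0$ and a $C^1$ function $V$ on $\ID$ such that
$DV(x)u=\alpha(x)\sum_is(f_i(x))u_i$ for all $u\in T$.
\end{description}
His Theorem A says that, under (Q), $V$ is a strict Lyapunov function with an
angle condition for every $F\in\chi_\pi$. He deduced that limit sets consist of
equilibria and, in the reversible case, that non degenerate equilibria are
hyperbolic. He also showed that without (Q) some $F\in\chi_\pi$ may have a limit
cycle although $F_\pi$ is globally stable. Finally he asked whether
$\chi_{\pi,rev}$ is structurally stable for the Gibbs maps
\begin{equation}\label{gibbs}
\pi_i(x)\propto\exp\big(-U^0_i-\beta(Ux)_i\big),\qquad U\text{ symmetric},
\end{equation}
when $(U^0,U)$ is generic and $\beta$ is large.

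Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR} found Lyapunov functions for
locally Gibbs systems, which again satisfy an integrability condition. They
also treated perturbations of a constant $L$, of a size depending on $L$.
Erbar, Fathi, Laschos and Schlichting \cite{EFLS}, following Maas \cite{Maas}
and Mielke \cite{Mielke}, showed that reversible Gibbs systems are exact
gradient flows.

For $n\ge3$, condition (Q) holds only on a nowhere dense set of maps
(Remark \ref{remQ}). Our aim is to find the condition on $\pi$ that is really
needed. An {\em improvement cycle} is a closed oriented polygon in $\ID$ such
that
\begin{itemize}
\item each side is a positive multiple of some $e_j-e_i$, and $f_i>f_j$ at every
point of that side;
\item the sides span $T$.
\end{itemize}
Thus mass always moves toward a strategy that is less crowded relative to
$\pi(x)$. We call $\pi$ {\em acyclic} if it has no improvement cycle, and
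{\em robustly acyclic} if all maps in some $C^\infty$ neighborhood of $\pi$ are
acyclic. Condition (Q) implies acyclicity, since $V$ decreases along each side.

\paragraph{Theorem B}
\begin{description}
\item[(i)] If $\pi$ is not acyclic, some $F\in\chi_\pi^+\cap\chi_{\pi,rev}$ has
an attracting periodic orbit.
\item[(ii)] Let $\pi$ be acyclic and $F\in\chi_\pi^+$, or let $\pi$ be robustly
acyclic and $F\in\chi_\pi$. Then
\begin{description}
\item[(a)] every nonwandering point of $F$, hence every omega limit point, is an
equilibrium.
\end{description}
If moreover $\pi$ is non degenerate, then
\begin{description}
\item[(b)] every equilibrium is hyperbolic, with the same unstable dimension for
$F$ as for $F_\pi$;
\item[(c)] there are $c>0$ and a smooth $V:\Delta\to\RR$, with no critical point
outside $E$, such that
\begin{equation}\label{angle}
\langle\nabla V,F\rangle\le-c\,\|\nabla V\|\,\|F\|\quad\text{on }\Delta;
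\end{equation}
internally chain transitive sets are single equilibria, and every trajectory
converges;
\item[(d)] for each $\kappa>0$, the same $V$ and $c$ serve for all the fields in
$\chi_\pi$ whose off-diagonal rates lie in $[\kappa,1/\kappa]$.
\end{description}
\item[(iii)] Let $\pi$ satisfy (Q) and be regular in the sense of
Section \ref{sec:pert}. This includes $\pi_i\propto e^{-\partial_iW}$ for generic
$W$ and for all convex $W$. Then every smooth $\pi'$ in a $C^1$ neighborhood of
$\pi$ admits one function $V$ as in (c) for all $F\in\chi_{\pi'}$, with $c$
depending on $F$.
\item[(iv)] Let $\pi$ be non degenerate, and either robustly acyclic or
satisfying (Q). Then $\chi_\pi$ is structurally stable if and only if none of
its elements has an orbit joining two saddles. The same holds for
$\chi_{\pi,rev}$.
\item[(v)] For every $n\ge3$ there is a nonempty open set of symmetric matrices
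$U$ such that, for every $U^0$ and all large $\beta$, the set $\chi_{\pi,rev}$
given by \eqref{gibbs} is not structurally stable.
\end{description}

The maps with an improvement cycle form an open set. Hence (i) and (ii) give a
dichotomy for $\chi_\pi^+$ for every $\pi$, and a dichotomy for $\chi_\pi$ for
every $\pi$ outside the nowhere dense boundary of that set. One might hope that
acyclicity alone gives one Lyapunov function for the whole of $\chi_\pi$. This
is false: examples show that robustness, non degeneracy and the dependence on
$\kappa$ cannot be removed from (ii). The result of \cite{B} on convergence to
possibly degenerate equilibria for analytic $V$ is not extended here; see
Section \ref{sec:open}.

Improvement cycles are modelled on those of finite games \cite{MS,VN}. For
constant $\pi$, the reduction of Markov evolutions to transfers between two
states is due to Lostaglio and Korzekwa \cite{LK}. We treat $\chi_\pi$ as a
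field of cones. Lyapunov functions for cone fields were constructed by Fathi
and Siconolfi \cite{FS} and by Bernard and Suhr \cite{BS}, from the absence of
closed curves for {\em enlarged} cones. Two further steps are needed here.
Enlarged cones allow free motion near an equilibrium, and we show that this
creates no new recurrence (Proposition \ref{linear}). Also, the closure of our
cone field contains a line wherever $f_i=f_j$, and these ties require a
separate argument (Lemma \ref{descent}).

Section \ref{sec:prelim} introduces the cones. Section \ref{sec:cycles} proves
(i) and (ii)(a), Section \ref{sec:eq} proves (ii)(b), and
Section \ref{sec:grad} proves (ii)(c),(d) and gives the examples. Part (iii) is
proved in Section \ref{sec:pert}, and parts (iv) and (v) in
Section \ref{sec:struct}. Two lemmas are deferred to the appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

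We write $d=n-1$, $\one=(1,\dots,1)$, $v(A)=\sum_{i\in A}v_i$ and
$\osc g=\max_ig_i-\min_ig_i$. A vector is {\em constant} if it is a multiple of
$\one$. Note that $f=\one$ on $E$ and that $f(x)$ is nonconstant for $x\notin E$.
The semiflow $\Phi$ of any $F\in\chi_\pi$ satisfies $\Phi_t(\Delta)\subset\ID$
for $t>0$ \cite[Lemma 3.4]{B}.

\subsection{Circulations and cones}

A {\em circulation} is a rate matrix $J$ with $\one J=0$. Setting
$J(x)=\diag(\pi(x))L(x)$ shows that $\chi_\pi$ consists of the fields
\[
F(x)=f(x)J(x),
\]
where $J(x)$ is an irreducible circulation depending smoothly on $x$. Positive
$J$ give $\chi_\pi^+$ and symmetric $J$ give $\chi_{\pi,rev}$.

For a circulation $J$, a vector $g\in\RR^n$, a set $A\subset S$ and $\tau\in\RR$,
\begin{equation}\label{cut}
(gJ)(A)=\sum_{i\notin A,\,j\in A}(g_i-\tau)J_{ij}
-\sum_{i\in A,\,j\notin A}(g_i-\tau)J_{ij}.
\end{equation}
Let $h(J)$ be the minimum of $\sum_{i\in A,j\notin A}J_{ij}$ over nonempty proper
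subsets $A$. It is positive when $J$ is irreducible. Suppose that
$g_1\ge\dots\ge g_n$ and $\xi_1\ge\dots\ge\xi_n$. Applying \eqref{cut} with
$A=\{1,\dots,k\}$ and $\tau=g_{k+1}$, and summing by parts, gives
\begin{equation}\label{abel}
\langle gJ,\xi\rangle\le-h(J)\sum_{k<n}(g_k-g_{k+1})(\xi_k-\xi_{k+1}).
\end{equation}

Let $K(g)$ be the closed convex cone generated by the vectors $e_j-e_i$ with
$g_i>g_j$, and let $C(g)$ be its interior in $T$. If $g$ is constant, $C(g)$ is
empty. Otherwise the generators span $T$, and $C(g)$ consists of their
combinations with all coefficients positive. In particular
$\langle g,v\rangle<0$ for $v\in C(g)$. Since $C(g)\subset C(g')$ for $g'$ near
$g$, the set
\[
\mathcal O=\{(g,v)\in\RR^n\times T:\ v\in C(g)\}
\]
is open. An {\em upper set} of $g$ is a nonempty proper subset $A\subset S$ with
$\min_Ag\ge\max_{S\setminus A}g$.

\begin{lemma}\label{cone}
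Let $g$ be nonconstant and $v\in T$. The following are equivalent:
\begin{description}
\item[(a)] $v\in C(g)$;
\item[(b)] $v=gJ$ for a symmetric positive circulation $J$;
\item[(c)] $v=gJ$ for a positive circulation $J$;
\item[(d)] $v(A)<0$ for every upper set $A$ of $g$.
\end{description}
In (b), $J$ can be chosen as a smooth function of $(g,v)\in\mathcal O$.
\end{lemma}

\begin{proof}
For symmetric $J$ we have $gJ=\sum_{g_i>g_j}J_{ij}(g_i-g_j)(e_j-e_i)$. So (a)
implies (b), which implies (c). Assume (c), and take $\tau=\min_Ag$ in
\eqref{cut}. Every term contributes a nonpositive amount, and at least one is
nonzero. This gives (d).

Assume (d). Let $\xi$ be nonconstant, with $\langle\xi,\cdot\rangle\le0$ on
$K(g)$. Then $\xi_i>\xi_j$ implies $g_i\ge g_j$. Hence, up to a constant, $\xi$ is
a positive combination of indicators of upper sets, and
$\langle\xi,v\rangle<0$. By separation, (a) holds.

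Finally, $J\mapsto gJ$ maps the symmetric matrices with zero row sums onto $T$.
So smooth choices exist locally, and a partition of unity patches them.
\end{proof}

One more partition of unity gives the following.

\begin{lemma}\label{modify}
Let $G$ be a smooth vector field that agrees with $F_\pi$ outside a compact
subset of $\ID\setminus E$, and satisfies $G(x)\in C(f(x))$ on that subset. Then
$G\in\chi_\pi^+\cap\chi_{\pi,rev}$.
\end{lemma}

\subsection{Paths}

Let $g:\Omega\to\RR^n$ be continuous, where $\Omega$ is open in an affine space
with direction $T$. The main case is $g=f$ on $\ID$. A piecewise $C^1$ path
$\gamma:[0,t_0]\to\Omega$, with $t_0>0$, is {\em admissible} if its one-sided
derivatives satisfy $\dot\gamma\in C(g(\gamma))$. We then write
$\gamma(0)\go\gamma(t_0)$. This relation is transitive. It is also open in
$\Omega\times\Omega$, because adding a small affine function of time preserves
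admissibility.

For $\eps\ge0$, an {\em $\eps$-path} is a polygonal path in $\Omega$ each side of
which is a positive multiple of some $e_j-e_i$, with $g_i>g_j-\eps$ on that side.
A polygon is {\em spanning} if its sides span $T$. An improvement cycle of $g$ is
a closed spanning $0$-path.

\begin{lemma}\label{inside}
There are $\eps_0>0$ and a compact set $\Delta_0\subset\ID$ that contains every
closed spanning $\eps_0$-path of $f$.
\end{lemma}

\begin{proof}
Let $a=\min_{i,x}\pi_i(x)$, and let $b(A)$ be the minimum of $x(A)$ on such a
path. If $A$ is nonempty and proper, $x(A)$ is not constant on the path. Its
minimum is therefore attained at the end of a side with direction $e_j-e_i$,
where $i\in A$ and $j\notin A$. At that point
$x_j\le f_j\le f_i+\eps_0\le x_i/a+\eps_0$. Thus
$b(A\cup\{j\})\le(1+1/a)b(A)+\eps_0$. Starting from any singleton $\{l\}$ and
iterating, we get $1\le(1+1/a)^{n-1}(b(\{l\})+n\eps_0)$. It remains to take
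$\eps_0$ small.
\end{proof}

\section{Improvement Cycles and Periodic Orbits}\label{sec:cycles}

\begin{lemma}\label{closed}
A continuous map $g$ has an improvement cycle if and only if $x\go x$ for
some $x$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be the sides of an improvement cycle. After subdividing, we
can find vectors $w_k$ that lie in $C(g(x))$ for all $x$ near the $k$th side.
Since the sides span $T$, there are reals $a_k$ with
$\sum_ka_kv_k=-\sum_kw_k$. For small $\delta>0$, the polygon with the same
starting point and with sides $(1+\delta a_k)v_k+\delta w_k$ is closed. It is
admissible because $K(g)+C(g)\subset C(g)$.

Conversely, let $\gamma$ be closed and admissible. Fix a time $t$ and put
$a=g(\gamma(t))$. The chord of a short arc near time $t$ lies in $C(a)$, so it is
a positive combination of all the generators of $K(a)$. The coefficients are
bounded by a constant times the length of the chord, since
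$\langle a,\cdot\rangle$ is negative on each generator. Performing these transfers
one after another gives a spanning $0$-path with the same endpoints as the arc.
By compactness, $\gamma$ splits into finitely many such arcs.
\end{proof}

\subsubsection*{Proof of Theorem B (i)}

Lemma \ref{closed} gives a closed admissible path. Replace it by a fine
inscribed polygon, which is still admissible. Admissible paths are locally
injective, because $\langle f(x),\cdot\rangle$ decreases along them near a time
at which they pass through $x$. We can therefore extract a simple closed
polygon. Since the cones are convex and $\mathcal O$ is open, rounding the
corners gives a smooth embedded admissible circle $\Gamma$.

In a tubular neighborhood, extend the tangent field of $\Gamma$ to a field $Y$
for which $\Gamma$ is attracting. Close enough to $\Gamma$ we have
$Y(x)\in C(f(x))$. Let $\psi$ be a cutoff function supported there and equal to
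$1$ near $\Gamma$. Lemma \ref{modify} applies to $\psi Y+(1-\psi)F_\pi$. \qed

\medskip
The next lemma lets us treat the two cases of (ii) together.

\begin{lemma}\label{reduce}
Under the assumptions of Theorem B (ii) we can write $F(x)=g(x)J(x)$, with $g$
and $J$ smooth on $\Delta$, in such a way that:
\begin{description}
\item[(a)] $J(x)$ is a positive circulation;
\item[(b)] $g=\one$ on $E$, $g(x)$ is nonconstant for $x\notin E$, and $g$ has no
improvement cycle in $\ID$;
\item[(c)] if $\pi$ is non degenerate, $Dg(p)u$ is nonconstant for all $p\in E$
and $u\in T\setminus\{0\}$.
\end{description}
When $F\in\chi_\pi^+$ we can take $g=f$.
\end{lemma}

\begin{proof}
We have $(Df(p)u)_i=(u-D\pi(p)u)_i/p_i$. If this vector is constant, then
$u-D\pi(p)u$ is a multiple of $p$ lying in $T$, hence zero. This settles the case
$F\in\chi_\pi^+$.

Now let $\pi$ be robustly acyclic and $F=fJ_0$, with $J_0$ irreducible. For
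$\delta>0$ the resolvent $R=(I-\delta J_0)^{-1}$ is doubly stochastic, with
positive entries. Put
\[
g=f-\delta F=fR^{-1},\qquad J=RJ_0=(R-I)/\delta.
\]
Then $F=gJ$ and (a) holds. Since $\one R(x)=\one$ for all $x$, we have
$Dg(p)u=(Df(p)u)R(p)^{-1}$. So (c) and the first two claims of (b) pass from $f$
to $g$.

For small $\delta$, an improvement cycle of $g$ is an $\eps_0$-path of $f$, and so
lies in $\Delta_0$. Take a cutoff $\psi$ with compact support in $\ID$ and equal to
$1$ on $\Delta_0$. Define $\pi'_i\propto\pi_i/(1-\delta\psi F_i/f_i)$. On
$\Delta_0$, the vector $x/\pi'(x)$ is a positive multiple of $g(x)$. As
$\delta\to0$ we have $\pi'\to\pi$ in $C^\infty$, so $\pi'$ is acyclic for small
$\delta$. Hence $g$ has no improvement cycle.
\end{proof}

Until the end of Section \ref{sec:lyap}, $g$ is as in Lemma \ref{reduce} and $\go$
refers to $g$. By Lemma \ref{cone}, nonconstant orbit segments of $F$ in $\ID$ are
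admissible.

\subsubsection*{Proof of Theorem B (ii)(a)}

Let $x\notin E$ be nonwandering. There are $y_k\to x$ and $t_k\ge2$ with
$\Phi_{t_k}(y_k)\to x$. In particular $x\in\Phi_1(\Delta)\subset\ID$. Since
$x\go\Phi_1(x)$ and $\go$ is open, for large $k$ we have
$\Phi_{t_k}(y_k)\go\Phi_1(y_k)\go\Phi_{t_k}(y_k)$. This contradicts
Lemma \ref{closed}. \qed

\section{Equilibria}\label{sec:eq}

Assume that $\pi$ is non degenerate. Fix $p\in E$ and put $M=Dg(p)$. The
{\em linear model} at $p$ is the map $u\mapsto Mu$ on $T$, and we write $\go_0$
for its relation. This relation is invariant under positive dilations. As
$r\to0$, $(g(p+ru)-\one)/r$ tends to $Mu$ locally uniformly. Therefore
\begin{equation}\label{zoom}
u\go_0v\quad\Longrightarrow\quad p+ru\go p+rv\ \text{ for all small }r>0.
\end{equation}
In particular, $u\go_0u$ never holds.

\begin{proposition}\label{linear}
\begin{description}
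\item[(i)] The equilibrium $p$ is hyperbolic for $F$.
\item[(ii)] If $u\go_0\lambda u$ and $v\go_0\mu v$ with $0<\lambda<1<\mu$, then
$u\go_0v$.
\end{description}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of linear maps $H:T\to T$ such that $Hw\in C(Mw)$ for
all $w\ne0$. It is an open convex cone, and it contains $w\mapsto(Mw)J$ for every
positive circulation $J$. Let $\mathcal S$ be the set of time one maps of the
equations $\dot w=H(t)w$, where $H:[0,1]\to\mathcal H$ is piecewise continuous
with one-sided limits in $\mathcal H$.

The set $\mathcal S$ is a semigroup because $\mathcal H$ is a cone, and it is
connected because $\mathcal H$ is convex. It is open, as one sees by adding a
small linear function of time to the fundamental solution. By Lemma \ref{cone},
for $w\ne0$ we have $w\go_0w'$ if and only if $w'\in\mathcal Sw$.

Suppose that $X\in\mathcal S$ has an eigenvalue of modulus one. Then for some
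$w\ne0$ we have $X^kw\to w$ along a sequence $k\to\infty$. Since $w\go_0Xw$,
openness gives $X^kw\go_0Xw\go_0X^kw$, which is impossible. So every element of
$\mathcal S$ is hyperbolic. By connectedness they all have the same unstable
dimension. Since $DF(p)w=(Mw)J(p)$, we have $e^{DF(p)}\in\mathcal S$, and (i)
follows.

For (ii), put $u'=\lambda u$ and $v'=v/\mu$. Choose $X,Y\in\mathcal S$ with
$Xu'=\lambda u'$ and $Yv'=\mu v'$. The unstable space $E^u_X$ of $X$ and the
stable space $E^s_Y$ of $Y$ have complementary dimensions. Since $\mathcal S$ is
open, some $Z\in\mathcal S$ satisfies $T=ZE^u_X\oplus E^s_Y$. Write
\[
\mu^{-k}v'-\lambda^kZu'=Za_k-b_k,\qquad a_k\in E^u_X,\quad b_k\in E^s_Y.
\]
Then $a_k\to0$ and $b_k\to0$. Hence $u_k=u'+X^{-k}a_k$ tends to $u'$, and
$v_k=v'+Y^kb_k$ tends to $v'$. By construction $Y^kZX^ku_k=v_k$. As
$u\go_0u'$ and $v'\go_0v$, we get $u\go_0u_k\go_0v_k\go_0v$ for large $k$.
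\end{proof}

Part (i) applies to every field on the segment from $F$ to $F_\pi$. The unstable
dimension is therefore constant along this segment, which proves
Theorem B (ii)(b).

\begin{remark}\label{remQ}
Assume (Q), and let $M=Df(p)$ with $p\in E$. Then
\[
DV(p+u)v=\alpha(p)s'(1)\langle Mu,v\rangle+o(\|u\|).
\]
So $\langle Mu,v\rangle$ is a positive multiple of the Hessian of $V$ at $p$, and
is symmetric on $T$. For $n\ge3$, the maps having a non degenerate fixed point at
which this form is not symmetric form an open dense set. Thus (Q) holds only on
a nowhere dense set.

Suppose also that $\pi$ is non degenerate, and let $F=fJ\in\chi_\pi$ be
arbitrary. By \eqref{abel}, $\langle Mu,u\rangle$ strictly decreases along the
nonzero solutions of $\dot u=DF(p)u=(Mu)J(p)$. Lyapunov's classical argument then
applies: no such solution is periodic or constant, and the form is positive on
the stable space and negative on the unstable space. Hence $p$ is hyperbolic,
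with unstable dimension equal to the index of the Hessian. Reversibility is not
needed for this.
\end{remark}

\section{Gradient Like Structure}\label{sec:grad}

\subsection{Lyapunov functions and the angle condition}\label{sec:lyap}

\begin{theorem}\label{main}
Let $\pi$ be non degenerate, let $g$ be as in Lemma \ref{reduce}, and let
$\mathcal K$ be a compact set of positive circulations. There are $c>0$ and a
smooth $V:\Delta\to\RR$, with no critical point outside $E$, such that
\[
\langle\nabla V(x),g(x)J\rangle\le-c\,\|\nabla V(x)\|\,\|g(x)J\|
\qquad(x\in\Delta,\ J\in\mathcal K).
\]
\end{theorem}

This gives \eqref{angle} and, with $g=f$, Theorem B (ii)(d). Since $V(E)$ is
finite, internally chain transitive sets lie in $E$
\cite[Proposition 6.4]{B99}. Such sets are connected, and they include the omega
limit sets. The rest of (ii)(c) follows.

\subsubsection*{Proof of Theorem \ref{main}}

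We use the following lemma, which is proved in the appendix.

\begin{lemma}\label{smooth}
For each $x\in\Delta\setminus E$, let $D(x)\subset T$ be a set of vectors spanning
$T$. Call a segment $[y,y+tv]\subset\ID$, with $t>0$, a {\em $\delta$-step} if it
lies in an open ball $B(x,\delta)$ with $v\in D(x)$. Suppose that for each
$x_0\in\Delta\setminus E$ there is $\delta>0$ such that no closed spanning polygon
made of $\delta$-steps meets $B(x_0,\delta)$. Then there is a smooth
$V:\Delta\to\RR$ such that
\[
\nabla V(x)\ne0\quad\text{and}\quad\langle\nabla V(x),v\rangle\le0
\qquad(x\notin E,\ v\in D(x)).
\]
\end{lemma}

{\em Step 1: choice of directions.} For nonconstant $a\in\RR^n$ put
$\hat a=(a-(\min a)\one)/\osc a$. The set
\[
\mathcal W=\{(a,\,aJ/\|aJ\|):\ \min a=0,\ \max a=1,\ J\in\mathcal K\}
\]
is a compact subset of $\mathcal O$. On $\RR^n\times T$ use the maximum of the two
Euclidean norms. Fix $c\in(0,1/4)$ such that the closed $3c$-neighborhood of
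$\mathcal W$ lies in $\mathcal O$.

Let $D(x)$ be the set of vectors of $T$ within distance $c$ of some
$g(x)J/\|g(x)J\|$ with $J\in\mathcal K$. The conclusion of Lemma \ref{smooth} is
then the required inequality. It remains to check its hypothesis at a given
$x_0\notin E$. Choose $r_0>0$ such that the closed balls of radius $2r_0$ about
the points of $E$ are disjoint, lie in $\ID$, and do not contain $x_0$.

\medskip
{\em Step 2: moving endpoints.} Call a path {\em uniform} if it can be
parametrized so that $(\hat g(\gamma),\dot\gamma)$ stays within $2c$ of
$\mathcal W$. Its speed then lies between $1/2$ and $3/2$. We claim that some
$\theta>0$ has the following property.
\begin{description}
\item[$(*)$] Let $p\in E$ and $0<4r'\le r\le r_0$. Let a uniform path in
$\overline B(p,r)$ have endpoints at distances $r$ and $r'$ from $p$, in either
order. If these endpoints are moved by at most $\theta r$ and $\theta r'$
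respectively, they are still joined by an admissible path. If $r$ is small
enough, this path, translated by $-p$, is also admissible for the linear model.
\end{description}
Let $\rho=\dist(\cdot,E)$. By non degeneracy, $\osc g$ is bounded below by a
positive multiple of $\rho$. Since $g$ is Lipschitz, there is $\sigma\in(0,1/2)$
such that
\begin{equation}\label{lip}
\|y-x\|\le\sigma\rho(x)\quad\Longrightarrow\quad\|\hat g(y)-\hat g(x)\|\le c/2.
\end{equation}
So, for $\gamma$ as in $(*)$, the path $\gamma+w$ is admissible whenever
$\|\dot w\|\le c$ and $\|w\|\le\sigma\rho(\gamma)$. Near $p$ it is also admissible
for the linear model, because $\hat g(p+u)-\widehat{Mu}\to0$ as $u\to0$. Now
spread the two displacements linearly over time intervals of lengths $r/6$ and
$r'/6$ at the two ends. These intervals are disjoint, and on them $\rho$ is at
least $3r/4$ and $3r'/4$ respectively. This proves $(*)$.

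\medskip
{\em Step 3: passing an equilibrium.} Fix $p\in E$ and take it as the origin. Let
$\alpha_k$ and $\beta_k$ be uniform paths in $\overline B(0,r_0)$. Assume that
$\alpha_k$ runs from a point $a_k$ of norm $r_0$ to a point of norm $o(1)$, and
that $\beta_k$ runs from a point of norm $o(1)$ to a point $b_k$ of norm $r_0$. We
claim that $a_k\go b_k$ along a subsequence.

Put $r_l=4^{-l}r_0$. Let $a_{kl}$ be the last point of $\alpha_k$ of norm $r_l$, and
let $b_{kl}$ be the first point of $\beta_k$ of norm $r_l$. After a diagonal
extraction in $k$, we may assume that $a_{kl}/r_l\to u_l$ and $b_{kl}/r_l\to v_l$
for every $l$. Choose an infinite set $I$ of indices $l$ along which
$(u_l,v_l)$ converges, say to $(u,v)$.

Take $l<l'$ large in $I$, and then $k$ large. Apply $(*)$ to the arc from
$a_{kl}$ to $a_{kl'}$ and to the arc from $b_{kl'}$ to $b_{kl}$. This gives
$r_lu\go_0r_{l'}u$ and $r_{l'}v\go_0r_lv$. By Proposition \ref{linear} (ii),
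$u\go_0v$. By \eqref{zoom}, $r_lu\go r_lv$ for all large $l$. Fix a large $l\in I$.
For large $k$, property $(*)$ gives $a_k\go r_lu$ and $r_lv\go b_k$. The claim
follows.

\medskip
{\em Step 4: conclusion.} Given $\eta>0$, \eqref{lip} shows that for small $\delta$
every $\delta$-step is uniform or lies in $\{\rho<\eta\}$. Suppose that the
hypothesis of Lemma \ref{smooth} fails at $x_0$. Then there are $\eta_k\to0$ and
closed polygons $\gamma_k$, based at points tending to $x_0$, which are uniform
outside $\{\rho<\eta_k\}$.

Follow $\gamma_k$ from its base point. Whenever it enters a ball
$\overline B(p,\eta_k)$ with $p\in E$, skip to its last visit to that ball. What
remains is a cyclic sequence of uniform paths, with at most one jump at each
equilibrium. Along a subsequence, the same equilibria occur for every $k$.

Apply Step 3 at each of them in turn, to the arcs in $\overline B(p,r_0)$ just
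before and just after the jump. Each jump, together with these two arcs, is
replaced by an admissible path. We obtain a closed admissible path, contrary to
Lemma \ref{closed}. \qed

\subsection{The restrictions in Theorem B (ii) are needed}

In the first two examples we construct a smooth $g$ with positive coordinates on
$\ID$ and with $g(x)=x$ near $\partial\Delta$. We then set
$\pi_i\propto x_i/g_i$, so that $f$ is a positive multiple of $g$.

\begin{example}[No common Lyapunov function]
Let $n=3$, take indices modulo $3$, and put $u=x-\one/3$. Let $\psi$ be a cutoff
with values in $[0,1]$, with compact support in $\ID$, and equal to $1$ near
$u=0$. Set $g_i=x_i+\psi(x)(x_{i+1}-x_i)/3$. Then
\[
g_i-g_{i+1}=u_i-(1-\psi)u_{i+1}.
\]
The only fixed point is $u=0$, and it is non degenerate.

A transfer from $i$ to $i+1$ can increase $\|u\|_1$ only where
$u_i\le0\le u_{i+1}$, and there $g_i\le g_{i+1}$. The reverse transfer is similar.
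So $\|u\|_1$ does not increase along $0$-paths. If there were an improvement
cycle, slight changes in the lengths of its sides would give $0$-paths from its
base point to all nearby points. Hence $\pi$ is acyclic.

For small $a>0$, consider the hexagon whose successive vertices are
\[
u=(a,0,-a),\ (0,a,-a),\ (-a,a,0),\ (-a,0,a),\ (0,-a,a),\ (a,-a,0).
\]
Each side has a direction $e_j-e_i$ with $g_i>g_j$ in its interior. Let $V$ be
$C^1$, with $\langle\nabla V,F\rangle\le0$ for all $F\in\chi_\pi^+$. By
Lemma \ref{cone}, $V$ is nonincreasing around the hexagon, hence constant on it.
So $\nabla V$ vanishes at the vertices, and $V$ is not a strict Lyapunov
function. Thus $V$ must depend on $\kappa$ in (ii)(d).
\end{example}

\begin{example}[Vanishing rates]
Let $n=4$. Let $\Gamma$ be a circle in $\ID\cap\{x_4=3/4\}$, with unit tangent $v$.
Then $v_4=0$ and $\max_j(-v_j)\ge1/\sqrt6$. Choose a smooth $\phi:\RR\to[-1,1]$ that
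has the sign of its argument and equals $1$ on $[1/4,\infty)$. On $\Gamma$ put
$g_j=2+\phi(-v_j)$ for $j\le3$, and $g_4=3$. Extend $g$ by the tubular projection,
and patch it with $g(x)=x$ by a cutoff supported in $\ID\cap\{x_4>1/2\}$.

On $\{x_4\ge1/2\}$ the coordinate $g_4$ is maximal. On an improvement cycle, the
maximum of $x_4$ is attained at the end of a transfer into $4$, so it is less
than $1/2$. But on $\{x_4<1/2\}$ the function $\|x\|^2$ decreases along $0$-paths.
Hence $\pi$ is acyclic.

On $\Gamma$ we have $(v_1,v_2,v_3)\in C(g_1,g_2,g_3)$ by Lemma \ref{cone} (d),
because $g_j-2$ has the sign of $-v_j$. So $v=gJ$ for a smooth symmetric $J$ that
is positive on the first three states. Add smooth rates $J_{4j}=J_{j4}$ that are
positive exactly where $-v_j>1/4$. There $g_j=g_4$, so $gJ$ is unchanged, while
$J$ becomes irreducible. Extending $J$ to $\Delta$ by convex combination gives a
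field in $\chi_{\pi,rev}$ with periodic orbit $\Gamma$. Thus robustness is needed
when the rates are only irreducible.
\end{example}

\begin{example}[Degenerate equilibria]
Take $\pi$ and $F\in\chi_\pi^+$, with reversible positive rates and with a
periodic orbit $\Gamma$, as in \cite[Section 4]{B}. Let $B$ be an open ball
centered on $\Gamma$, so small that it contains no improvement cycle. Let
$\phi:\Delta\to[0,1]$ be smooth with zero set $\Delta_0\setminus B$, and put
$\pi'=(1-\phi)x+\phi\pi$. Then
\[
\frac{x_i}{\pi_i'}-\frac{x_j}{\pi_j'}
=\phi\,\frac{\pi_i\pi_j}{\pi_i'\pi_j'}\,(f_i-f_j).
\]
So $\pi'$ is acyclic by Lemma \ref{inside}, and $\phi F\in\chi_{\pi'}^+$. For
$\phi F$, the set $\Gamma$ is internally chain transitive and does not consist of
equilibria.
\end{example}

\section{Perturbations of Potential Games}\label{sec:pert}

Let $g:\Omega\to\RR^n$ be as in Section \ref{sec:prelim}. For a partition $\cP$ of
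$S$, put
\[
m_\cP(x)=(x(A))_{A\in\cP},\qquad T_\cP=\ker m_\cP,
\]
and let $\Sigma_\cP$ be the set of $x\in\Omega$ such that $g(x)$ is constant on each
block of $\cP$. We call $g$ {\em tame} if each $\Sigma_\cP$ is a countable union of
sets on each of which $\|x-y\|\le C\|m_\cP(x-y)\|$ for some constant $C$.

A map $\pi$ satisfying (Q) is {\em regular} if
\begin{description}
\item[(R1)] $f$ is tame on $\ID$;
\item[(R2)] for all $p\in E$ and all $\cP$, the symmetric form
$\langle Df(p)u,v\rangle$ is non degenerate on $T_\cP$.
\end{description}
Taking $\cP=\{S\}$ shows that a regular map is non degenerate.

\begin{proposition}
The map $\pi_i\propto e^{-\partial_iW}$ is regular for every smooth convex $W$, and
for a residual set of $W\in C^\infty(\Delta)$.
\end{proposition}

\begin{proof}
Condition (Q) holds with $s=\log$, $\alpha=1$ and $V=\sum_ix_i\log x_i+W$. Use
affine coordinates $(m,y)$, where $m=m_\cP(x)$ and $y\in T_\cP$. Then
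$\Sigma_\cP=\{\partial_yV=0\}$. If $W$ is convex, the Hessian of $V$ is positive
definite. This gives (R2), and (R1) follows from the implicit function theorem.

In general, the failure of (R2) is an algebraic condition of codimension $d+1$ on
the $2$-jet of $V$. By Tougeron's theorem \cite[Chapter 13]{BL}, the $k$-jets of
function germs with infinite Milnor number lie in an algebraic set whose
codimension tends to infinity with $k$. Thom's transversality theorem therefore
gives a residual set of $W$ for which (R2) holds and every critical point of
every $V(m,\cdot)$ has finite Milnor number.

At such a point, the Malgrange preparation theorem \cite[Chapter 6]{BL} says that
the ring of smooth germs in $(m,y)$, modulo the ideal generated by
$\partial_yV$, is a finite module over the smooth germs in $m$. So, locally on
$\Sigma_\cP$, each coordinate of $y$ is a root of a monic polynomial whose
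coefficients are smooth in $m$. Every root of a polynomial is a simple root of
the polynomial or of one of its derivatives. By the implicit function theorem,
$\Sigma_\cP$ is covered by countably many Lipschitz graphs over $m$. This is (R1).
\end{proof}

An {\em ordinal potential} for $g$ is a $C^1$ function $V$ such that
$DV(x)(e_i-e_j)$ has the same sign as $g_i(x)-g_j(x)$, zero included, for all $x$,
$i$ and $j$. The next lemma is proved in the appendix. It assumes no bound on the
lengths of the paths, and this is what makes Theorem B (iii) uniform in the
rates.

\begin{lemma}\label{descent}
Let $g$ be tame, with an ordinal potential $V$. Let $\gamma_k$ be $\eps_k$-paths in
a fixed compact subset of $\Omega$, with $\eps_k\to0$. If their initial points tend
to $a$ and their final points tend to $b\ne a$, then $V(b)<V(a)$.
\end{lemma}

\begin{lemma}\label{shrink}
Let $g$ be tame, with an ordinal potential. Let $\gamma_k$ be closed spanning
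$\eps_k$-paths in a fixed compact subset of $\Omega$, with $\eps_k\to0$. Then a
subsequence shrinks to a point $z$ at which $g(z)$ is constant.
\end{lemma}

\begin{proof}
If the diameters did not tend to zero, Lemma \ref{descent} would give points with
$V(a)<V(b)<V(a)$. So a subsequence shrinks to a point $z$. Let $A$ be the set of
indices at which $g(z)$ is maximal. For large $k$, no side of $\gamma_k$ increases
$x(A)$. Since $\gamma_k$ is closed, no side changes $x(A)$. Since $\gamma_k$ is
spanning, $A=S$.
\end{proof}

\subsubsection*{Proof of Theorem B (iii)}

For a map $\pi'$, write $f'=x/\pi'$ and put
\[
D(x)=\{e_j-e_i:\ i\ne j,\ f_i'(x)\ge f_j'(x)-\eps\osc f'(x)\}.
\]
We claim that the hypothesis of Lemma \ref{smooth} holds for $\pi'$ when $\eps>0$
is small and $\pi'$ is $C^1$ close to $\pi$.

Suppose not. Then there are $\eps_k\to0$ and $\pi^k\to\pi$ in $C^1$, with fixed
point sets $E_k$, such that the hypothesis fails at some $x_k\notin E_k$. Put
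$f^k=x/\pi^k$ and $\delta_k=\dist(x_k,E_k)/k$. Let $\gamma_k$ be a closed spanning
polygon of $\delta_k$-steps that meets $B(x_k,\delta_k)$. On a side with direction
$e_j-e_i$,
\begin{equation}\label{side}
f_i^k-f_j^k\ge-\eps_k\osc f^k-C\delta_k,
\end{equation}
where $C$ does not depend on $k$. Hence the $\gamma_k$ are $o(1)$-paths for $f$, and
they eventually lie in $\Delta_0$. The function $V$ of (Q) is an ordinal potential
for $f$. By Lemma \ref{shrink}, we may assume that $\gamma_k$ shrinks to some
$p\in E$.

By non degeneracy there are $p_k\in E_k$ with $p_k\to p$. Let $r_k$ be the largest
distance from $p_k$ to a point of $\gamma_k$. Then $r_k\to0$ and
$r_k\ge(k-1)\delta_k$. With $M=Df(p)$, we have
\[
(f^k(p_k+r_ku)-\one)/r_k\longrightarrow Mu\qquad\text{uniformly for }\|u\|\le1.
\]
By \eqref{side}, the polygons $(\gamma_k-p_k)/r_k$ are closed spanning $o(1)$-paths
for the linear model. They lie in the closed unit ball and meet the unit sphere.

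The linear model has the ordinal potential $\frac12\langle Mu,u\rangle$, by
Remark \ref{remQ}. It is tame, because its sets $\Sigma_\cP$ are linear subspaces
and $\Sigma_\cP\cap T_\cP=\{0\}$ by (R2). Lemma \ref{shrink} now gives a unit vector
$u$ with $Mu$ constant. This contradicts non degeneracy and proves the claim.

Let $V$ now be the function given by Lemma \ref{smooth} for $\pi'$. Fix a point $x$
that is not a fixed point of $\pi'$, and put $\xi=\nabla V(x)$. Number the states
so that $f_1'\ge\dots\ge f_n'$. Then $\xi_1\ge\dots\ge\xi_n$, and $\xi_k=\xi_{k+1}$
unless $f_k'-f_{k+1}'>\eps\osc f'$. For any $F=f'J\in\chi_{\pi'}$, inequality
\eqref{abel} gives
\[
\langle F,\xi\rangle\le-\eps\,h(J)\,\osc f'\,\osc\xi
\le-\frac{\eps\,h(J)}{n\,\|J\|}\,\|F\|\,\|\xi\|.
\]
The ratio $h(J(x))/\|J(x)\|$ is continuous and positive on $\Delta$, so
\eqref{angle} follows. \qed

\medskip
By Theorem B (i), all these maps $\pi'$ are acyclic, and hence robustly acyclic.

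\section{Structural Stability}\label{sec:struct}

Following \cite{B}, we call a set of vector fields {\em structurally stable} if any
two of its elements are related by a homeomorphism of $\Delta$ that carries
oriented orbits to oriented orbits. A {\em saddle} is a hyperbolic equilibrium
that is neither a sink nor a source.

\subsection{A criterion}

We prove Theorem B (iv). Let $\chi$ be $\chi_\pi$ or $\chi_{\pi,rev}$. Every
$F\in\chi$ has hyperbolic equilibria and has $E$ as its nonwandering set. This
follows from Theorem B (ii) in the robustly acyclic case. Under (Q) it follows
from Remark \ref{remQ} and the existence of a strict Lyapunov function.

\medskip
{\em Sufficiency.} Suppose that no element of $\chi$ has an orbit joining two
saddles. Then every connecting orbit starts at a source or ends at a sink. So
stable and unstable manifolds are transverse, and every $F\in\chi$ is
Morse--Smale.

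Fix $F\in\chi$. Its global attractor lies in $\ID$. It has a compact neighborhood
$N\subset\ID$ with smooth boundary, along which $F$ points strictly inward
\cite{Wilson}. A Morse--Smale field on a compact manifold, transverse to the
boundary, is structurally stable \cite{PS,Rob}. Hence every $G\in\chi$ that is
$C^1$ close to $F$ is equivalent to $F$ on $N$.

For both fields, all forward orbits enter $N$, and $\Phi_t(\Delta)\subset\ID$ for
$t>0$. So the closure of $\Delta\setminus N$ is a union of disjoint orbit arcs from
$\partial\Delta$ to $\partial N$, with continuous transit time. The equivalence
extends along these arcs to $\Delta$. The topological type is thus locally
constant on the convex set $\chi$, and therefore constant.

\medskip
{\em Necessity.} Suppose that $\chi$ is structurally stable and that one of its
elements has an orbit joining two saddles. Then $F_\pi$ has one too, say from $p$
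to $q$. Put $a=\dim W^u(p)$ and $b=\dim W^s(q)$, so that $1\le a,b\le d-1$. We
construct two inequivalent elements of $\chi$.

Let $V$ be a smooth Lyapunov function for $F_\pi$, given by Theorem \ref{main}.
Smale's procedure (\cite{Smale}; see also \cite[\S\S4--5]{Milnor}) makes all stable
and unstable manifolds transverse. It does so by arbitrarily small modifications
near the compact sets $W^u(p')\cap\{V=V(p')-\eps\}$, $p'\in E$. By
Lemma \ref{modify}, the resulting field $G_0$ belongs to $\chi$. For $G_0$, an
unstable manifold of dimension $a$ and a stable manifold of dimension $b$ meet,
if at all, in a manifold of dimension $a+b-d$.

Next, take a small disc $B$ in a level set of $V$, centered at a point $0$ of the
orbit from $p$ to $q$. In the flow box $B\times[0,1]$ we have $F_\pi=\partial_t$, and
each orbit crosses this box at most once. The traces of $W^u(p)$ and $W^s(q)$ on
$B$ contain submanifolds through $0$ of dimensions $a-1$ and $b-1$. Both have
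positive codimension in $B$. Hence some orientation preserving germ of
diffeomorphism $h$ of $(B,0)$ maps the first so that it contains, or is contained
in, the second.

The germ $h$ is isotopic to the identity. So it is the time one germ of a smooth
field $Y_t(y)$ with $Y_t(0)=0$, and with $Y_t=0$ for $t$ near $0$ and $1$. Let $\psi$
be a cutoff equal to $1$ near $0$. Define $G_1=\partial_t+\psi(y/r)Y_t(y)$ in the
box and $G_1=F_\pi$ elsewhere. Since $\|G_1-F_\pi\|=O(r)$, Lemma \ref{modify} gives
$G_1\in\chi$ for small $r$.

For $G_1$, the set $W^u(p)\cap W^s(q)$ contains a disc of dimension
$\min(a,b)>a+b-d$. By invariance of dimension, $G_0$ and $G_1$ are not
equivalent. \qed

\subsection{Gibbs systems need not be structurally stable}

We prove Theorem B (v). The map \eqref{gibbs} satisfies (Q), and the Hessian of
its function $V$ at $x$ is $\diag(1/x_i)+\beta U$. Write $w(x)=-Ux$ for the payoff
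vector. Let the upper left block of $-U^*$ be the positive definite matrix
\[
\begin{pmatrix}3&0&1\\0&3&1\\1&1&17\end{pmatrix}.
\]
Put $U^*_{ij}=1$ if exactly one index exceeds $3$, and $U^*_{ij}=2$ if both do.
Below, $U$ is any symmetric matrix close enough to $U^*$, the vector $U^0$ is
fixed, and $\beta$ is large.

\medskip
{\em Step 1: $\pi$ is non degenerate.} The strategies $i>3$ are strictly dominated.
In the first three coordinates, the Nash equilibria for $U^*$ are the three
vertices and
\[
(\tfrac12,\tfrac12,0),\quad(\tfrac89,0,\tfrac19),\quad(0,\tfrac89,\tfrac19),\quad
(\tfrac{16}{33},\tfrac{16}{33},\tfrac1{33}).
\]
At each of them, the unused strategies are strictly worse. By definiteness each
support carries just one equilibrium, which depends continuously on $U$. So the
same property holds for $U$.

Suppose that $p^\beta$ is a degenerate fixed point for a sequence $\beta\to\infty$.
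Then there are unit vectors $u^\beta\in T$ and reals $\lambda_\beta$ with
\[
(Uu^\beta)_i+\frac{u_i^\beta}{\beta p_i^\beta}=\lambda_\beta\qquad(i\in S).
\]
We may assume that $u^\beta\to u$ and that $p^\beta$ converges. By \eqref{gibbs} the
limit of $p^\beta$ is a Nash equilibrium, with support $A\subset\{1,2,3\}$. Moreover
$\beta p_i^\beta\to\infty$ for $i\in A$, and $\beta p_i^\beta\to0$ for $i\notin A$.

The equations with $i\in A$ show that $\lambda_\beta$ is bounded and that $Uu$ is
constant on $A$. The other equations then show that $u$ vanishes outside $A$.
Thus $\langle Uu,u\rangle=0$, contrary to definiteness.

\medskip
{\em Step 2: trapping regions.} For $i\le3$, let $N_i$ be the set of $x\in\Delta$
with $w_i(x)\ge w_j(x)+1/2$ for all $j\ne i$. These are disjoint convex
neighborhoods of $e_1,e_2,e_3$ in $\Delta$. For a small fixed $\eps>0$, let
$N=\{x\in\Delta:x_1+x_2\ge1-\eps\}$. On $N$ we have $\max(w_1,w_2)\ge w_j+1/4$ for
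all $j\ge3$.

For large $\beta$, $\pi$ maps each of these four convex sets into its interior
relative to $\Delta$. The same is then true of the semiflow $\Phi_t$ of $F_\pi$, for
$t>0$. The set $\Lambda=\bigcap_{t\ge0}\Phi_t(N)$ is compact, connected and
invariant. It contains the limits of the orbits of $e_1$ and $e_2$. These limits
are fixed points of $\pi$ in $N_1$ and $N_2$, so they are close to $e_1$ and $e_2$.
Therefore $\Lambda$ contains a point $z\in\ID$ with $z_1=1/4$.

\medskip
{\em Step 3: an admissible path.} For $U^*$ and
$x=(\frac14-t,\frac34,t,0,\dots,0)$ we have
\[
w_1=\tfrac34-2t,\qquad w_2=\tfrac94+t,\qquad w_3=1+16t.
\]
So, for small $\eps$ and $U$ near $U^*$, the segment $z+t(e_3-e_1)$,
$0\le t\le1/8$, runs from the interior of $N_2$ to the interior of $N_3$. Along it,
$w_3-w_1\ge1/8$ and $x_1\ge1/8$. Hence, for large $\beta$,
\[
\log(f_1/f_3)=\log(x_1/x_3)+U_1^0-U_3^0+\beta(w_3-w_1)>0
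\]
on the segment. In particular $z\notin E$. For small $\delta>0$, the solution of
$\dot x=e_3-e_1+\delta F_\pi(x)$ on $[0,1/8]$ that starts at $z$ is an admissible
path $\gamma$ ending in $N_3$.

\medskip
{\em Step 4: the connection.} The backward orbit of $z$ under $F_\pi$ converges to an
equilibrium $p\in\Lambda$, which is not a sink. Since $p_3=O(e^{-\beta/4})$, the
Hessian of $V$ at $p$ is positive on $e_3-e_1$. By Remark \ref{remQ}, $p$ is not a
source. So $p$ is a saddle.

The set of points whose forward orbit enters $N_2$ is open. It contains $z$ but
not the endpoint of $\gamma$. Hence $\gamma$ passes through a boundary point $y$ of
this set. The orbit of $y$ converges to an equilibrium $q$. This is not a sink,
because $y$ is a boundary point. It is not a source, because $y\notin E$. So $q$ is
a saddle.

Join the backward orbit of $z$, the arc of $\gamma$ from $z$ to $y$, and the forward
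orbit of $y$. This curve is admissible, and it is injective by Lemma \ref{closed}.
Round its two corners, and patch its tangent field with $F_\pi$ near a compact
arc, as in the proof of Theorem B (i). We obtain a field in $\chi_{\pi,rev}$ with
an orbit from $p$ to $q$. By Theorem B (iv), $\chi_{\pi,rev}$ is not structurally
stable. \qed

\begin{remark}
The question in \cite[Section 8.2]{B} concerns the larger set of fields with $C^1$
rates, so its answer is negative as well. The bound $n\ge3$ is optimal among non
degenerate maps, since there are no saddles when $n=2$.
\end{remark}

\subsection{Open question}\label{sec:open}

By Theorem B (ii)(a), acyclicity implies that all trajectories of all
$F\in\chi_\pi^+$ converge as soon as $E$ is totally disconnected. Under (Q) with
analytic $V$, they converge for any $E$ \cite{B}.

\paragraph{Question} If $\pi$ is real analytic and acyclic, does every trajectory of
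every $F\in\chi_\pi^+$ converge?

\section{Appendix}

\subsection{Proof of Lemma \ref{smooth}}

We average the indicator of a reachable set, in the spirit of Hawking's
construction of time functions \cite{Hawking}.

Fix $x_0\notin E$ and its $\delta$, and put $\sigma=\min(\delta,1)/4$. Choose a smooth
$\phi\ge0$ with compact support in $\ID$, and a point $y_0$ with $\phi(y_0)>0$. Put
$z=(1-\sigma)x_0+\sigma y_0$. Let $R$ be the interior of the set of points that can
be reached from $z$ by finitely many $\delta$-steps. Define
\[
W(x)=-\int_R\phi_x(y)\,dy,\qquad
\phi_x(y)=\phi\Big(\frac{y-(1-\sigma)x}{\sigma}\Big).
\]
This function is smooth on the affine hull of $\Delta$. For $x\in\Delta$, the
support of $\phi_x$ lies in the open convex set $\ID\cap B(x,\delta)$.

Let $x\notin E$ and $v\in D(x)$. On $\ID\cap B(x,\delta)$, the indicator $1_R$ is
nondecreasing in the direction $v$. So its distributional derivative
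$\partial_v1_R$ is a nonnegative measure there, and
\[
DW(x)v=-(1-\sigma)\langle\partial_v1_R,\phi_x\rangle\le0.
\]

Now take a basis $v_1,\dots,v_d$ of $T$ contained in $D(x_0)$. Let $w$ be a small
vector with positive coordinates in this basis. Then $z+w\in R$. On the other
hand $z-w\notin R$, since otherwise a closed spanning polygon of $\delta$-steps
would pass through $z$. So $1_R$ is not almost everywhere constant on any ball
about $z$, and each such ball is charged by one of the measures
$\partial_{v_l}1_R$. As $\phi_{x_0}(z)>0$, we get $DW(x_0)\ne0$.

Choose countably many such functions $W_k$ for which the sets $\{DW_k\ne0\}$ cover
$\Delta\setminus E$. Let $V=\sum_ka_kW_k$, where the $a_k>0$ decrease fast enough
for convergence in $C^\infty$. For $x\notin E$ and $v\in D(x)$, every term of
$DV(x)v$ is nonpositive. Since $D(x)$ spans $T$, some term is negative for some
$v\in D(x)$. \qed

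\subsection{Proof of Lemma \ref{descent}}

Let $\Omega_q$ be the open set on which $g$ has at least $q$ distinct coordinates.
Let $(H_q)$ be the statement that the lemma holds on every open subset of
$\Omega_q$, for every ordinal potential on that subset. We use downward induction
on $q$. Statement $(H_{n+1})$ is vacuous, and $(H_1)$ contains the lemma. Assume
$(H_{q+1})$.

\medskip
{\em Step 1: the statement is local.} Suppose that every point has a compact
neighborhood in which the conclusion holds. By compactness, $o(1)$-paths in such
a neighborhood raise $V$ by at most $o(1)$. Also, for each $r>0$, those whose
endpoints are at least $r$ apart eventually lower $V$ by a fixed positive amount.

Cover the given compact set by the interiors of finitely many such neighborhoods.
Choose $r\in(0,\|a-b\|)$ so that every closed ball of radius $r$ centered in the
compact set lies in one of them. Cut $\gamma_k$ each time it reaches distance $r$
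from the previous cut. For large $k$ there is at least one complete piece. Each
complete piece lowers $V$ by a fixed amount, and the last piece raises $V$ by at
most $o(1)$. Hence $V(b)<V(a)$.

\medskip
By Step 1 and $(H_{q+1})$, it suffices to work in a small open ball $B$ about a
point at which $g$ has exactly $q$ distinct coordinates. Let
$\cP=\{S_1,\dots,S_q\}$ be the corresponding partition, listed by decreasing value.
Put
\[
A_l=S_1\cup\dots\cup S_l,\qquad\mu(x)=\sum_{l<q}x(A_l).
\]
Take $B$ so small that the gaps between different blocks, for both $g$ and
$\nabla V$, are bounded below on $B$ by a positive constant. Then:
\begin{itemize}
\item $B\setminus\Sigma_\cP\subset\Omega_{q+1}$;
\item each $x(A_l)$ is nonincreasing along $\eps$-paths in $B$, for small $\eps$;
\item $V-\kappa\mu$ is an ordinal potential on $B$, for small $\kappa>0$.
\end{itemize}
From now on the $\gamma_k$ lie in a compact subset of $B$.

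\medskip
{\em Step 2: $W(b)\le W(a)$ for every ordinal potential $W$ on $B$.} Suppose not. For
$c\in(W(a),W(b))$ and large $k$, let $x_k^c$ be the first point of $\gamma_k$ at
which $W=c$. Let $x^c$ be its limit along a fixed free ultrafilter. Then
$W(x^c)=c$, and each $x^c(A_l)$ is nonincreasing in $c$.

We first show that $x^c\in\Sigma_\cP$. Otherwise, take a closed ball about $x^c$ that
lies in $B\setminus\Sigma_\cP$ and does not contain $a$. Along a subsequence with
$x_k^c\to x^c$, consider the arc of $\gamma_k$ that ends at $x_k^c$ and starts at the
preceding visit to the boundary of this ball. It starts at a point where $W<c$,
which contradicts $(H_{q+1})$.

By tameness, uncountably many of the distinct points $x^c$ lie in one set on which
$\|x-y\|\le C\|m_\cP(x-y)\|$. One of these, say $x^c$, is a limit of others, say
$x^{c_\nu}$. Put $h_\nu=\pm(x^{c_\nu}-x^c)$, with the sign of $c_\nu-c$. Then
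\[
h_\nu(A_l)\le0,\qquad0<\|h_\nu\|\le C'\sum_{l<q}|h_\nu(A_l)|.
\]
For $q=1$ this is already impossible. For $q>1$, since $x^c\in\Sigma_\cP$, there are
$\lambda_l>0$ such that $DW(x^c)h=\sum_{l<q}\lambda_lh(A_l)$ for all $h\in T$. Hence,
for large $\nu$,
\[
|c_\nu-c|=DW(x^c)h_\nu+o(\|h_\nu\|)<0,
\]
a contradiction.

\medskip
{\em Step 3: strictness.} If $\mu(b)<\mu(a)$, Step 2 applied to $V-\kappa\mu$ gives
$V(b)<V(a)$. Otherwise $m_\cP$ tends to $m_\cP(a)$ uniformly on $\gamma_k$. For each
$r\in(0,\|a-b\|)$, the paths accumulate at some point $w$ with $\|w-a\|=r$ and
$m_\cP(w)=m_\cP(a)$. By tameness, only countably many points of $\Sigma_\cP$ have
this value of $m_\cP$. So we can choose $w\notin\Sigma_\cP$.

Along a subsequence, the $\gamma_k$ contain arcs that start at points tending to
$w$, stay in a fixed small closed ball about $w$ inside $B\setminus\Sigma_\cP$, and
end on its boundary. By $(H_{q+1})$ these arcs lower $V$ by a fixed amount. By
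Step 2, the parts of $\gamma_k$ before and after them raise $V$ by at most $o(1)$.
Hence $V(b)<V(a)$. \qed

\end{document}
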